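\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}

\title{Feedback Capacity of Stationary Gaussian Channels Beyond ARMA Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Gaussian channel with autoregressive moving-average (ARMA) noise of order $k$, the feedback capacity is known to equal $-\log|x_1\cdots x_d|$, where the $d\le k$ ``modes'' $x_i$ solve a finite system of equations. We sharpen this result and extend it to non-rational spectra. First, if the Hankel matrix of the noise covariances has $n_+$ positive and $n_-$ negative squares, then $d\le\min\{n_++n_-,2n_++1,2n_-+1\}$. This bound is best possible, and it gives the feedback capacity of fractional Gaussian noise through a single scalar equation. Second, if the covariances are $O(e^{-\omega(n)})$ for a regular weight with $\sum\omega(n)/n^2=\infty$, then $d$ is bounded uniformly in the input power. This condition is also best possible: whenever the series converges, there is a smooth positive spectrum with that decay for which no feedback filter alone attains the capacity. This disproves the attainment assertion in Kim's variational characterization. Finally, for arbitrary nonwhite noise, the powers at which attainment fails form a countable or a bounded set.
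\end{abstract}

\section{Introduction}

This paper concerns the Gaussian channel with noiseless feedback
\[
Y_i=X_i(M,Y_1^{i-1})+Z_i,\qquad i=1,2,\dots,
\]
whose input has average power at most $P>0$. The noise $\{Z_i\}$ is a centered stationary Gaussian process, independent of the message $M$, with covariances $r_n=E[Z_iZ_{i+n}]$ and power spectral density $S_Z$. We assume throughout that $\log S_Z$ is integrable and that the noise is not white. Thus $S_Z=|H|^2$ for a nonconstant outer function $H(z)=\sum_{n\ge0}h_nz^n$ with $h_0>0$. Logarithms are natural, and $\int f$ stands for $\int_{-\pi}^{\pi}f(e^{i\theta})\,d\theta/2\pi$.

Cover and Pombra~\cite{CP} expressed the feedback capacity $C_{FB}$ as a limit of finite-block optima. Kim turned this limit into a single variational problem.

\begin{thm}[Theorem 3.2 of~\cite{Kim}]\label{kim}
We have
\begin{equation}\label{var}
C_{FB}=\sup_{V,B}\ \frac12\int\log\frac{V+|1+B|^2S_Z}{S_Z},
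\end{equation}
where $V\ge0$ ranges over spectral densities and $B$ over strictly causal filters, subject to $\int(V+|B|^2S_Z)\le P$.
\end{thm}

Here $V$ is the spectrum of an input component that is independent of the noise. Kim further asserted that if $S_Z$ is bounded away from zero, then the supremum is attained with $V=0$ (see \cite[Theorem 4.1 and Corollary 4.4]{Kim} and \cite[Theorem 1.1]{LH}). From this he derived a closed form for ARMA(1) noise and the rationality of the optimal filter for ARMA($k$) noise. Liu and Han introduced the variable $C=BH$, proved that the optimal filter is unique, and made the ARMA($k$) solution explicit.

\begin{thm}[Theorem 3.9 of~\cite{LH}]\label{lh}
For nonwhite ARMA($k$) noise with $S_Z>0$, the optimal $C$ and the capacity are
\begin{equation}\label{form}
C(z)=\sum_{i=1}^{l}\sum_{j=1}^{m_i}\frac{y_{ij}z^j}{(1-x_iz)^j},\qquad C_{FB}=-\log\prod_{i=1}^l|x_i|^{m_i},
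\end{equation}
where the $x_i$ are distinct, $|x_i|<1$, and $d=\sum_i m_i\le k$. The parameters are characterized by four conditions, on power, roots, orthogonality and output spectrum.
\end{thm}

We call $d$ the \emph{number of modes}. It is the dimension of the associated Schalkwijk--Kailath coding scheme; see Remark~\ref{sk}.

Derpich and \O stergaard~\cite{DO} later found a gap in Kim's proof that $V$ can be removed. For rational spectra the gap was closed by Fay and Sabag~\cite{FS}, who used a convex formulation of the capacity (see~\cite{SKH}), and by Su, Xu and Han~\cite{SXH}. The latter authors also showed, for general spectra, that (\ref{var}) has at most one maximizer and that setting $V=0$ does not change the supremum. Su and Han~\cite{SH} proved that a Schalkwijk--Kailath scheme of dimension at most $k$ is optimal for ARMA($k$) noise. Su, Han and Shamai~\cite{SHS} showed that dimension one, which Butman~\cite{Butman} had conjectured to suffice for autoregressive noise, fails for some AR(2) channels.

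These works leave three questions. Can $d$ be bounded by something smaller than the order $k$? How far beyond rational spectra does (\ref{form}) hold? Is Kim's attainment assertion true? We answer them as follows, after collecting the necessary tools in Section~\ref{prelim}.

\begin{itemize}
\item Section~\ref{pair} describes the optimizer by a fixed-point equation. This is mostly a reformulation of known optimality conditions, in a form that allows $S_Z$ to vanish or be unbounded.
\item Section~\ref{inertia} proves that
\[
d\le\min\{n_++n_-,\ 2n_++1,\ 2n_-+1\},
\]
where $(n_+,n_-)$ is the inertia of the matrix $(r_{i+j+1})_{i,j\ge0}$, and that equality occurs for every finite inertia; see Theorem~\ref{main1}. The first term is the bound of Theorem~\ref{lh}. The others can be much smaller, and can be finite for non-rational spectra.
\item Section~\ref{qa} proves (\ref{form}), with $d$ bounded independently of $P$, for every quasi-analytic spectrum; see Theorem~\ref{main2}. It also shows that Kim's attainment assertion is false in every non-quasi-analytic class; see Theorem~\ref{counter}. For instance, the decay $r_n=O(e^{-n/\log n})$ is enough and $r_n=O(e^{-n/\log^2n})$ is not.
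\item Section~\ref{arb} shows that for every noise, the optimal $V$ vanishes at all but countably many large powers; see Theorem~\ref{except}.
\end{itemize}
Section~\ref{examples} gives examples. They include fractional Gaussian noise and fractionally integrated noise, for which we know of no earlier capacity formula.

\section{Mathematical Preliminaries}\label{prelim}

Let $\D$ be the open unit disk. We write $\cH_p$ for the real vector space of functions in the Hardy class that have real Taylor coefficients, and we identify them with their boundary values. Outer functions are normalized to be positive at $0$. The norm and inner product of $L^2(\partial\D)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\hat f(n)$ is the $n$-th Fourier coefficient of $f$. Let $\Pi_n$ be the projection onto the frequencies $\ge n$, and put $\Pi=\Pi_1$. If $a\in\cH_\infty$, then $\Pi_n(\bar af)=\Pi_n(\bar a\,\Pi_nf)$, so
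\begin{equation}\label{tail}
\|\Pi_n(\bar af)\|\le\|a\|_\infty\|\Pi_nf\|.
\end{equation}

Besides the inner--outer factorization and Jensen's formula, we use the following classical results.

\begin{thm}[see~\cite{Duren,Peller}]\label{hardy}
\leavevmode
\begin{enumerate}
\item[a)] Every function in $\cH_p$ is a quotient of two bounded analytic functions. If such a quotient vanishes on a subset of $\partial\D$ of positive measure, it vanishes identically.
\item[b)] (Beurling) The polynomial multiples of an outer function in $\cH_2$ are dense in $\cH_2$.
\item[c)] An inner function with continuous boundary values is a finite Blaschke product.
\item[d)] (Kronecker) For $\phi\in\cH_2$, the functions $z^{-j}\Pi_j\phi$, $j\ge1$, span a finite-dimensional space if and only if $\phi$ is rational. For a Blaschke product of degree $d$ the dimension is $d$.
\end{enumerate}
\end{thm}

\begin{thm}[Browder~\cite{Browder}, Wittmann~\cite{Wittmann}]\label{fixed}
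A $1$-Lipschitz map $T$ of a closed ball about $0$ in a Hilbert space into itself has a fixed point. The sequence $v_0=0$, $v_{n+1}=\frac{n+1}{n+2}T(v_n)$ converges in norm to a fixed point.
\end{thm}

\begin{defn}
A \emph{weight} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$. It is \emph{regular} if $\omega(e^t)$ is convex in $t$. It is \emph{divergent} or \emph{convergent} according to the behavior of $\sum_{n\ge1}\omega(n)/n^2$. A sequence \emph{decays quasi-analytically} if it is $O(e^{-\omega(|n|)})$ for some regular divergent weight. A function on $\partial\D$ is \emph{quasi-analytic} if its Fourier coefficients decay in this way.
\end{defn}

By convexity, a regular divergent weight satisfies $\omega(x)/\log x\to\infty$, so quasi-analytic functions are $C^\infty$. Since $\omega(x/2)/2$ is again regular and divergent, quasi-analytic decay is preserved by shifting a sequence and by passing to its tail sums. The next two lemmas are forms of the two halves of the Denjoy--Carleman theorem. They are proved in the appendices.

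\begin{lem}\label{dc}
\leavevmode
\begin{enumerate}
\item[a)] A quasi-analytic $f\not\equiv0$ has finitely many zeros, all of finite order. If $f(\zeta)=0$, then $f/(z-\zeta)$ is quasi-analytic.
\item[b)] Let $(\epsilon_n)$ decay quasi-analytically. There is $k<\infty$ such that every real-valued $g$ with $1\le\hat g(0)\le2$ and $|\hat g(n)|\le\epsilon_{|n|}$ for $n\ne0$ has at most $k$ distinct zeros.
\end{enumerate}
\end{lem}

\begin{lem}\label{bump}
Let $\omega$ be a convergent weight, and let $\phi(e^{i\theta})$ be real-analytic near $\theta=0$. There is a smooth even function $u\ge0$, $u\not\equiv0$, supported in an arbitrarily small arc about $\theta=0$, with $\widehat{u\phi}(n)=O(e^{-\omega(|n|)})$.
\end{lem}

\section{Main Results}

\subsection{The Optimal Pair}\label{pair}

A \emph{pair} $(V,C)$ consists of an even integrable $V\ge0$ and a function $C\in z\cH_2$. We attach to it
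\[
F=H+C,\qquad S=V+|F|^2,\qquad \sP=\int V+\|C\|^2,\qquad \sR=\frac12\int\log\frac{S}{S_Z}.
\]
Then $C_{FB}=\sup\{\sR:\sP\le P\}$. Indeed, the substitution $C=BH$ in Theorem~\ref{kim} gives ``$\le$''. Conversely, let $\sP\le P$ and $0<t<1$. The pair
\[
\bigl(tV+t(1-t)|C|^2+(1-t)P/2,\ tC\bigr)
\]
has power less than $P$ and output spectrum at least $tS$. Its first component is bounded away from zero, so its rate is $L^2$-continuous in the second component. By Theorem~\ref{hardy}b), the second component is a limit of functions $BH$ with $B$ a strictly causal polynomial. Letting $t\to1$ gives ``$\ge$''.

We call a pair \emph{optimal} if $\sP\le P$ and $\sR=C_{FB}$. When $S_Z$ is bounded away from zero, optimal pairs correspond exactly to maximizers of (\ref{var}). Otherwise $C/H$ need not lie in $\cH_2$, which is why the next theorem is consistent with the non-attainment result of~\cite{SXH} for rational spectra with zeros.

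\begin{thm}\label{exist}
For each $\lambda>0$, the equation
\begin{equation}\label{fp}
C=\Pi\left[\frac{\lambda(H+C)}{\max\{\lambda,|H+C|^2\}}\right]
\end{equation}
has exactly one solution $C_\lambda\in z\cH_2$. Let $V_\lambda=(\lambda-|H+C_\lambda|^2)_+$, and let $P(\lambda)$ be the power of $(V_\lambda,C_\lambda)$. This pair is the unique optimal pair at power $P(\lambda)$. The function $P(\lambda)$ is continuous, is at most $2\lambda$, and takes every positive value.
\end{thm}

\begin{proof}
The map $\zeta\mapsto\lambda\zeta/\max\{\lambda,|\zeta|^2\}$ is the identity inside the circle of radius $\sqrt\lambda$ and the inversion outside it. It is therefore $1$-Lipschitz and bounded by $\sqrt\lambda$. By Theorem~\ref{fixed}, (\ref{fp}) has a solution $C_\lambda$, and $\|C_\lambda\|^2\le\lambda$. Let the subscript $\lambda$ mark the quantities attached to $(V_\lambda,C_\lambda)$, and put $w=1-\lambda/S_\lambda\ge0$. Then $wV_\lambda=0$, and (\ref{fp}) reads
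\begin{equation}\label{orth}
\Pi(wF_\lambda)=\Pi H.
\end{equation}
Since $\Pi H\neq0$, we have $w>0$ on a set of positive measure.

We now complete the square, as in \cite[Lemma 3.1]{LH}. Every pair satisfies $\sP=\int S-2\langle F,H\rangle+\|H\|^2$. By (\ref{orth}),
\[
\sP-\sP_\lambda=\int(S-S_\lambda)-2\langle F-F_\lambda,wF_\lambda\rangle .
\]
Also $S-S_\lambda=\lambda(S/S_\lambda-1)+w(V+|F|^2-|F_\lambda|^2)$. Hence, using Jensen's inequality,
\begin{equation}\label{square}
\sP-\sP_\lambda=\lambda\int\Bigl(\frac S{S_\lambda}-1\Bigr)+\int w\bigl(V+|C-C_\lambda|^2\bigr)\ \ge\ \lambda\bigl(e^{2(\sR-\sR_\lambda)}-1\bigr)\ \ge\ 2\lambda(\sR-\sR_\lambda).
\end{equation}
Equality throughout forces $S=S_\lambda$, and $C=C_\lambda$ on $\{w>0\}$. By Theorem~\ref{hardy}a) the two pairs then coincide. So $(V_\lambda,C_\lambda)$ is the unique minimizer of $\sP-2\lambda\sR$, which proves optimality and both uniqueness claims.

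Let $\mu>\lambda$ and $t=e^{2(\sR_\mu-\sR_\lambda)}$. Applying (\ref{square}) in both directions gives
\[
\lambda(t-1)\le P(\mu)-P(\lambda)\le\mu(1-1/t).
\]
Thus $1\le t\le\mu/\lambda$ and $0\le P(\mu)-P(\lambda)\le\mu-\lambda$. Finally, $P(\lambda)\le2\lambda$ and $\lambda\le\int S_\lambda\le2P(\lambda)+2\|H\|^2$, so $P(\lambda)$ takes every positive value.
\end{proof}

\begin{rem}
Applied to the right side of (\ref{fp}), the iteration in Theorem~\ref{fixed} converges in norm to $C_\lambda$. Unlike \cite[Algorithm 3.5]{LH}, it involves no inner optimization.
\end{rem}

From now on $(V,C)$ is the optimal pair at power $P=P(\lambda)$, and we drop the subscripts. Let $G$ be the outer function with $|G|^2=S$. Since $S\ge\lambda$, we have $1/G\in\cH_\infty$. Define
\[
\phi=F/G,\qquad U=S-\lambda,\qquad N=w\bar F,\qquad\Omega=\{U>0\}.
\]
Encoding $V$ by a function $\phi$ in the unit ball of $\cH_\infty$ is a device also used in~\cite{SXH}.

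\begin{lem}\label{key}
We have $\phi\in\cH_\infty$, $V=S(1-|\phi|^2)$ and $C_{FB}=-\log\phi(0)$. The set $\Omega$ has positive measure, and $|\phi|=1$ on $\Omega$. Moreover,
\begin{equation}\label{N}
N-\bar H\in\cH_2,\qquad GN=U\bar\phi.
\end{equation}
\end{lem}

\begin{proof}
The first three claims follow from $S=V+|F|^2$, $F(0)=h_0$ and $\sR=\log(G(0)/h_0)$. Since $U=wS$, we have $\Omega=\{w>0\}$, and $V=0$ there. The first relation in (\ref{N}) is the conjugate of (\ref{orth}). The second is $GN=w|G|^2\bar\phi$.
\end{proof}

Let $d(P)$ be the degree of $\phi$ if $\phi$ is a finite Blaschke product, and let $d(P)=\infty$ otherwise. Since $C_{FB}>0$, we have $d(P)\ge1$. Finiteness of $d(P)$ is all that is needed for the formula of Theorem~\ref{lh}.

\begin{thm}\label{formula}
If $d(P)<\infty$, then $V=0$, (\ref{form}) holds with $\sum_im_i=d(P)$, and the following conditions hold for some $\lambda>0$:
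\begin{enumerate}
\item[i)] Power: $\|C\|^2=P$.
\item[ii)] Roots: the inner factor of $H+C$ is a Blaschke product with zeros $x_i$ of multiplicities $m_i$.
\item[iii)] Orthogonality: the principal part of $\lambda/(H+C)$ at $x_i$ is $\sum_jy_{ij}(z-x_i)^{-j}$.
\item[iv)] Output spectrum: $|H+C|^2\ge\lambda$ almost everywhere.
\end{enumerate}
Conversely, if $C\in z\cH_2$ has the form in (\ref{form}) and satisfies i)--iv), then $(0,C)$ is optimal.
\end{thm}

\begin{proof}
Let the $x_i$ be the zeros of $\phi$. Lemma~\ref{key} gives $V=0$ and the capacity formula, and i), ii), iv) follow. Under ii) and iv), $\lambda/F$ is the sum of a bounded analytic function and its principal parts at the $x_i$. The principal parts have only negative frequencies. The conjugate of (\ref{fp}) therefore says exactly that $C(1/z)$ is their sum. This is the form (\ref{form}) together with iii). The same equivalence and Theorem~\ref{exist} give the converse.
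\end{proof}

\begin{rem}\label{sk}
The coding interpretation in~\cite{SH} carries over. Suppose $d=d(P)<\infty$. Let $T$ be a real $d\times d$ matrix with characteristic polynomial $\prod(z-x_i)^{m_i}$ such that $T^\top$ has a cyclic vector $e$. For a standard Gaussian vector $\Theta$, send $X_{n+1}=e^\top T^{-n}(\Theta-E[\Theta\mid Y_1^n])$. Gaussian conditioning, as in \cite[(11)--(17)]{SH}, gives
\[
I(\Theta;Y_1^n)=nC_{FB}+\tfrac12\log\det J_n,\qquad E[X_{n+1}^2]=e^\top J_n^{-1}e,
\]
where $v^\top J_nv=|T^nv|^2+\max_B(e^\top B(T)v)^2/\|BH\|^2$, the maximum being over nonzero strictly causal polynomials of degree at most $n$. The map $Lf=(f/H)(T)^\top e$ from $z\cH_2$ to $\mathbb R^d$ is bounded and onto, and $J_n\to LL^*$ by Theorem~\ref{hardy}b). By ii), $L(-C)=e$, so $e^\top(LL^*)^{-1}e\le\|C\|^2=P$. Thus this $d$-dimensional scheme has information rate $C_{FB}$ and asymptotic power at most $P$.
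\end{rem}

\subsection{Optimal $C$ and the Inertia of the Noise}\label{inertia}

For a nonzero real polynomial $q=\sum q_lz^l$, define a quadratic form on real polynomials $p=\sum p_iz^i$ by
\[
\Gamma_q(p)=\int zq\,p^2S_Z=\sum_{i,j,l}q_l\,r_{i+j+l+1}\,p_ip_j .
\]
Let $n_\pm(q)\le\infty$ be the supremum of the dimensions of subspaces on which $\pm\Gamma_q$ is positive definite. The main case is $q=1$, where the matrix of the form is $(r_{i+j+1})_{i,j\ge0}$. For ARMA($k$) noise this matrix has rank $n_+(1)+n_-(1)\le k$.

\begin{thm}\label{main1}
a) Let $q$ have $s$ zeros in $\D$, counted with multiplicity, and let $n_\pm=n_\pm(q)$. Then for every $P>0$,
\begin{equation}\label{bound}
d(P)\le s+\min\{n_++n_-,\ 2n_++1,\ 2n_-+1\}.
\end{equation}
b) For every $P>0$ and all nonnegative integers $n_+,n_-$, not both zero, there is a positive rational spectrum with $n_\pm(1)=n_\pm$ for which (\ref{bound}), with $q=1$, is an equality.
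\end{thm}

The proof uses a version, localized to $\Omega$, of the standard conjugation on a model space (see~\cite{GP}). The localization is needed because $\phi$ is not yet known to be inner.

\begin{proof}
a) Assume that the right side of (\ref{bound}) is finite. Write $q=\beta o$, where $o$ is outer and $\beta$ is a Blaschke product of degree $s$. The form
\[
\widetilde\Gamma(f)=\int z\beta\,\frac{\bar H}{H}\,f^2
\]
is bounded on $\cH_2$, and $\Gamma_q(p)=\widetilde\Gamma(Ho^{1/2}p)$. By Theorem~\ref{hardy}b), $\widetilde\Gamma$ has the same indices $n_\pm$. For $g\in\cH_\infty$ we have $(GH)^{1/2}g\in\cH_2$, and (\ref{N}) gives
\begin{equation}\label{transfer}
\widetilde\Gamma\bigl((GH)^{1/2}g\bigr)=\int z\beta\bar HGg^2=\int z\beta NGg^2=\int U\,z\beta\bar\phi\,g^2 .
\end{equation}

Let $\cK$ be the space of all $g\in\cH_\infty$ for which some $g^*\in\cH_\infty$ satisfies
\[
g^*=\phi\,\overline{z\beta g}\quad\text{almost everywhere on }\Omega.
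\]
By Theorem~\ref{hardy}a), $g^*$ is unique. Since $|\phi|=1$ on $\Omega$, the map $g\mapsto g^*$ is a linear involution of $\cK$. Hence $\cK=\cK_+\oplus\cK_-$, where $\cK_\pm=\{g:g^*=\pm g\}$. On $\cK_\pm$ the right side of (\ref{transfer}) equals $\pm\int U|g|^2$, which is nonzero unless $g=0$. Therefore
\[
\dim\cK_\pm\le n_\pm .
\]
The function $z-1/z$ is purely imaginary on $\partial\D$. So multiplication by it maps $\{g\in\cK_\pm:g(0)=0\}$ injectively into $\cK_\mp$, and $\dim\cK_\pm\le\dim\cK_\mp+1$. It follows that
\begin{equation}\label{dimK}
\dim\cK\le\min\{n_++n_-,\ 2n_++1,\ 2n_-+1\}.
\end{equation}

Next, let $W$ be the span of the functions $g_j=z^{-j}\Pi_j\phi$, $j\ge1$. On $\Omega$ we have
\[
\phi\,\overline{zg_j}=z^{j-1}-\phi\sum_{i=0}^{j-1}\hat\phi(i)z^{j-1-i}.
\]
Thus for each $g\in W$, the function $\phi\,\overline{zg}$ agrees on $\Omega$ with a unique $g^\circ\in\cH_\infty$, which depends linearly on $g$. Divisibility of $g^\circ$ by $\beta$ amounts to $s$ real linear conditions, and it implies $g\in\cK$. Hence $\dim W\le s+\dim\cK<\infty$. By Theorem~\ref{hardy}d), $\phi$ is rational. Being unimodular on $\Omega$, it is unimodular on all of $\partial\D$. So $\phi$ is a Blaschke product of degree $\dim W$, and (\ref{dimK}) gives (\ref{bound}).

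b) Let $m$ be the minimum in (\ref{bound}). Let $\sigma=1$ if $n_+\ge n_-$, and $\sigma=-1$ otherwise. By a), the noise with $H=1+\sigma z/2$ has one mode. The substitution $z\mapsto z^m$ preserves (\ref{fp}) and the power. Hence the noise with $H_0=1+\sigma z^m/2$ has exactly $m$ modes. (Such interleaving is used in~\cite{SHS} with $m=2$.) Its form is $\Gamma_1(p)=\frac\sigma2\sum_{i+j=m-1}p_ip_j$. This has $\lceil m/2\rceil$ squares of sign $\sigma$ and $\lfloor m/2\rfloor=\min\{n_+,n_-\}$ of the other sign.

Choose $n_++n_--m$ distinct points $t_l\in(0,1)$, and add $\sigma\epsilon\sum_lt_l^{|n|-1}$ to $r_n$ for all $n\neq0$. For small $\epsilon>0$ the spectrum is positive and rational, and its outer factor $H_\epsilon$ tends uniformly to $H_0$ as $\epsilon\to0$. The form gains the term $\sigma\epsilon\sum_lp(t_l)^2$. The functionals $p_0,\dots,p_{m-1}$ and $p(t_l)$ are linearly independent, so the inertia is now $(n_+,n_-)$.

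Write $C_\epsilon$ for the optimizer and $R_\epsilon$ for the capacity. Since $C_0$ is always feasible and $|H_0+C_0|$ is bounded below, $\liminf R_\epsilon\ge R_0$. Suppose there are fewer than $m$ modes along a sequence $\epsilon\to0$. Along a subsequence, $C_\epsilon$ converges weakly to some $C'$, and the modes converge to points $\xi_1,\dots,\xi_{m'}\in\overline\D$ with $m'<m$. By Hurwitz's theorem, $H_0+C'$ vanishes, with multiplicity, at those $\xi_i$ that lie in $\D$. So the rate of $(0,C')$ is at least
\[
-\sum_i\log|\xi_i|=\lim R_\epsilon\ge R_0 .
\]
Uniqueness gives $C'=C_0$. But then the $\xi_i$ omit one of the $m$ zeros of $H_0+C_0$, and $-\sum_i\log|\xi_i|<R_0$, a contradiction.
\end{proof}

The semidefinite case extends Kim's ARMA(1) formula \cite[Theorem 5.3]{Kim}, which is the case of rank one.

\begin{cor}\label{closed}
Suppose that the matrix $(r_{i+j+1})_{i,j\ge0}$ is positive or negative semidefinite. Then for every $P>0$ we have $d(P)=1$ and $C_{FB}=-\log|x|$, where $x$ is the root of least modulus in $(-1,1)$ of
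\begin{equation}\label{scalar}
Px^2=(1-x^2)H(x)^2 .
\end{equation}
The sign of $x$ is opposite to that of $r_1$.
\end{cor}

\begin{proof}
By (\ref{bound}), $d(P)=1$, so $C=yz/(1-xz)$ with $x,y$ real. The conditions $y^2/(1-x^2)=P$ and $H(x)+C(x)=0$ give (\ref{scalar}). Conversely, each root $x'\in(-1,1)$ yields in this way a feasible pair, whose rate is at least $-\log|x'|$ by Jensen's formula. Uniqueness of the optimal pair gives $|x'|>|x|$ for $x'\ne x$.

For the sign, note that $\phi=-\operatorname{sgn}(x)(z-x)/(1-xz)$. So $g=1/(1-xz)$ satisfies $g^*=-\operatorname{sgn}(x)g$, and $\Gamma_1$ has sign $-\operatorname{sgn}(x)$. This is also the sign of $r_1$: if $r_1$ were zero, semidefiniteness would make the first row vanish, and the noise would be white.
\end{proof}

\subsection{Optimal $C$ for Quasi-Analytic Spectra}\label{qa}

We now replace the algebraic hypothesis by one on the decay of the covariances. It covers every real-analytic spectrum, with or without zeros. Put $\rho_n=\|\Pi_nH\|$.

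\begin{thm}\label{main2}
If $(r_n)$ decays quasi-analytically, then there is $k<\infty$ such that $d(P)\le k$ for all $P>0$. In particular, $V=0$ and (\ref{form}) holds at every power.
\end{thm}

\begin{proof}
We first show that $(\rho_n)$ decays quasi-analytically. By Lemma~\ref{dc}a), $S_Z$ has finitely many zeros, each of finite and necessarily even order. Dividing them out gives $S_Z=|p|^2S_0$, where $S_0>0$ is quasi-analytic and $p$ is a real polynomial with $p(0)=1$ and all zeros on $\partial\D$. Let $H_0$ be the outer factor of $S_0$. Then $1/H_0\in\cH_\infty$ and $H=pH_0=pS_0/\bar H_0$. By (\ref{tail}), $\rho_n\le\|1/H_0\|_\infty\|\Pi_n(pS_0)\|$, which proves the claim.

Next we show that $d(P)<\infty$. For $a\in\cH_2$ and $n\ge1$, (\ref{N}) gives
\[
|\widehat{aN}(-n)|=\Bigl|\sum_{j\ge0}\hat a(j)h_{n+j}\Bigr|\le\|a\|\rho_n .
\]
For $a=G,\ \phi G,\ \phi^2G$, the product $aN$ equals $U\bar\phi,\ U,\ U\phi$, respectively. This set of three functions is closed under conjugation, so the one-sided bounds become two-sided. (For ARMA noise, the symmetry of $S$ is used in the same way in~\cite{Kim,LH}.) We obtain
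\begin{equation}\label{twosided}
|\hat U(n)|\le\|G\|\rho_{|n|},\qquad|\widehat{U\phi}(n)|\le\|G\|\rho_{|n|}\qquad(n\ne0).
\end{equation}
Thus $U$ and $U\phi$ agree almost everywhere with nonzero quasi-analytic functions of equal modulus. By Lemma~\ref{dc}a), these have the same finitely many zeros, with the same finite orders. Their quotient $\phi$ therefore extends to a continuous unimodular function on $\partial\D$. By Theorem~\ref{hardy}c), $\phi$ is a finite Blaschke product.

It remains to bound the degree uniformly. Let $\eta=\max_{n\ge1}|h_n|>0$ and $m=\int U$. By (\ref{N}), $\int|N|\ge\eta$ and $U=|G||N|$. Since $|G|\ge\sqrt\lambda$ and $|G|\ge|N|$, we get $m\ge\eta\sqrt\lambda$ and $m\ge\eta^2$. Hence
\[
\|G\|^2=\lambda+m\le2m^2/\eta^2 .
\]
The two functions $U(1\pm\operatorname{Re}\phi)/m$ are nonnegative, and their means add up to $2$. So one of them, say $g$, has $1\le\hat g(0)\le2$. By (\ref{twosided}), $|\hat g(n)|\le2\sqrt2\,\rho_{|n|}/\eta$ for $n\ne0$, a bound that does not involve $P$. A Blaschke product of degree $d$ takes each of the values $\pm1$ at $d$ distinct points of $\partial\D$. So $g$ has at least $d(P)$ distinct zeros, and Lemma~\ref{dc}b) completes the proof.
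\end{proof}

Under slower decay even the conclusion $V=0$ fails, and $V$ may carry nearly all of the power.

\begin{thm}\label{counter}
Let $\omega$ be a convergent weight, let $P>0$, and let $0<\delta<1$. There is a nonwhite noise with
\[
S_Z\in C^\infty,\qquad\|S_Z-1\|_\infty<\delta,\qquad|r_n|+\rho_n=O(e^{-\omega(n)}),
\]
whose optimal pair at power $P$ satisfies $\int V>(1-\delta)P$. For this channel, no filter $B$ attains the supremum in (\ref{var}) with $V=0$.
\end{thm}

\begin{proof}
We choose the optimizer first and recover the noise from (\ref{orth}). Adding $\sqrt x$ to $\omega(x)$, we may assume that the stated decay implies smoothness.

Let $t=(1+P)^{-1/2}$, and let $I$ be the arc centered at $\theta=0$ of normalized length $\gamma\in(0,1)$. Let $\phi$ be the outer function with $|\phi|=1$ on $I$ and $|\phi|=t$ elsewhere. It is analytic across the interior of $I$, and $\phi(0)=t^{1-\gamma}$. Lemma~\ref{bump}, applied to the weight $\omega(x)+2\log^+x$, gives a function $u$ supported in $I$ with
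\begin{equation}\label{udecay}
\|\Pi_n(u\phi)\|=O\bigl(n^{-3/2}e^{-\omega(n)}\bigr).
\end{equation}
For $\epsilon>0$, let $G$ be the outer function with $|G|^2=1+\epsilon u$, and define
\[
F=\phi G,\qquad w=\frac{\epsilon u}{1+\epsilon u},\qquad H=F(0)+\Pi(wF).
\]
We have $wF=\epsilon u\phi/\bar G$ and $\|1/G\|_\infty\le1$. By (\ref{tail}), $\rho_n\le\epsilon\|\Pi_n(u\phi)\|$ for $n\ge1$. Then (\ref{udecay}) gives $\sum_{n\ge1}|h_n|=O(\epsilon)$. Also $\|G-1\|^2\le\epsilon\int u$, because $G(0)\ge1$. Thus $H\to\phi(0)>0$ uniformly on $\overline\D$ as $\epsilon\to0$, and $H$ is outer for small $\epsilon$.

Take $S_Z=|H|^2$. Since $|r_n|\le\|H\|\rho_n$, it has the required decay. It is not constant, since otherwise $w\bar F$ would be a nonzero element of $\cH_2$ vanishing off $I$.

By construction, $\max\{1,|F|^2\}=1+\epsilon u$. So $C=F-H=\Pi((1-w)F)$ solves (\ref{fp}) with $\lambda=1$, and the corresponding $V$ is $1-|\phi|^2$. By Theorem~\ref{exist}, $(V,C)$ is the unique optimal pair at its own power $P'$. We have $\int V=(1-\gamma)(1-t^2)$, and as $\epsilon\to0$,
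\[
P'\to\int(1-|\phi|^2)+\|\phi-\phi(0)\|^2=1-t^{2-2\gamma}.
\]
Multiply $S_Z$, $V$ and $\lambda$ by $P/P'$, and $C$ by $\sqrt{P/P'}$. This preserves (\ref{fp}) and makes the power exactly $P$. As $\epsilon\to0$ and then $\gamma\to0$, the rescaled spectrum tends uniformly to $Pt^2/(1-t^2)=1$, and the rescaled $\int V$ tends to $P$. The last assertion follows from uniqueness.
\end{proof}

Theorems~\ref{main2} and~\ref{counter} together locate the threshold exactly.

\begin{cor}
For a regular weight $\omega$, the following are equivalent:
\begin{enumerate}
\item[i)] $\sum_n\omega(n)/n^2=\infty$;
\item[ii)] every nonwhite noise with $r_n=O(e^{-\omega(n)})$ has $\sup_Pd(P)<\infty$;
\item[iii)] every nonwhite noise with $r_n=O(e^{-\omega(n)})$ has $V=0$ at every power.
\end{enumerate}
\end{cor}

\begin{rem}
The construction in Theorem~\ref{counter} also applies to the singular inner function $\phi(z)=\exp(-\frac{1-z}{1+z})$. It then gives a smooth positive spectrum and a power at which $V=0$, but $H+C$ has no zeros in $\D$. So attainment alone does not imply (\ref{form}).
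\end{rem}

\subsection{Attainment for Arbitrary Spectra}\label{arb}

Without any hypothesis beyond the standing ones, the failure in Theorem~\ref{counter} is still exceptional at high power.

\begin{thm}\label{except}
The set $\mathcal E$ of powers at which the optimal $V$ is nonzero is either countable or bounded.
\end{thm}

\begin{proof}
Let $\Lambda=\{\lambda:V_\lambda\ne0\}$, and write $N_\lambda$ for the function $N$ at level $\lambda$. Since $P(\lambda)\le2\lambda$, it suffices to prove the claim for $\Lambda$. For $\lambda\in\Lambda$, the zero set of $N_\lambda$ has positive measure. By (\ref{N}), $N_\lambda-N_\mu\in\cH_2$, so the zero sets of two different such functions meet in a null set. Hence only countably many different functions $N_\lambda$ arise from $\Lambda$.

Suppose that $\Lambda$ is uncountable. Then $N_{\lambda_1}=N_{\lambda_2}=N$ for two distinct $\lambda_1,\lambda_2\in\Lambda$. Whenever $N_\lambda=N$, we have $\bar N=F_\lambda-\lambda/\bar F_\lambda$ and $F_\lambda/\bar F_\lambda=\bar N/N$ on $\Omega=\{N\ne0\}$. Therefore
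\begin{equation}\label{quad}
F_\lambda^2=\bar NF_\lambda+\lambda\,\bar N/N\quad\text{on }\Omega .
\end{equation}
Write $F_i=F_{\lambda_i}$. Solving the two instances of (\ref{quad}) gives $\bar N=A$ and $\bar N/N=D$ on $\Omega$, where
\[
A=\frac{\lambda_2F_1^2-\lambda_1F_2^2}{\lambda_2F_1-\lambda_1F_2},\qquad D=\frac{F_1F_2(F_2-F_1)}{\lambda_2F_1-\lambda_1F_2}.
\]
These are quotients of bounded analytic functions. Since $F_i(0)=h_0$, they are analytic near $0$, with $A(0)=h_0$ and $D(0)=0$. Also $D\not\equiv0$, because $|D|=1$ on $\Omega$. By (\ref{quad}) and Theorem~\ref{hardy}a), every $\lambda$ with $N_\lambda=N$ satisfies
\[
(2F_\lambda/A-1)^2=1+4\lambda D/A^2\quad\text{in }\D .
\]
On a small punctured disk about $0$, the function $D/A^2$ has nonzero derivative and takes every sufficiently small nonzero value. For large $\lambda$ the right side therefore has a simple zero, which a square cannot have. So $\{\lambda:N_\lambda=N\}$ is bounded.

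Any other function $N'$ arising from $\Lambda$ vanishes on a subset of $\Omega$ of positive measure. On that subset $N-N'=A/D$, so this identity holds almost everywhere. Hence there is at most one such $N'$. It comes from a single $\lambda$ or, by the argument above, from a bounded set of them. Thus $\Lambda$ is bounded.
\end{proof}

Example~\ref{interval} shows that $\mathcal E$ can contain an interval. We do not know whether it can be unbounded.

\section{Examples}\label{examples}

Corollary~\ref{closed} applies whenever
\begin{equation}\label{moment}
r_n=\int_{(-1,1)} t^{n-1}\,d\nu(t),\qquad n\ge1,
\end{equation}
for a finite measure $\nu$ of one sign, since then $\Gamma_1(p)=\int p(t)^2\,d\nu(t)$.

\begin{exmp}[ARMA noise]
Add white noise to $k$ independent AR(1) processes whose coefficients are distinct and of the same sign. The sum is ARMA($k$) and satisfies (\ref{moment}). Theorem~\ref{lh} allows up to $k$ modes, but there is exactly one, and (\ref{scalar}) gives the capacity.

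For any ARMA(2) noise, every row of $(r_{i+j+1})$ is a combination of the first two. So the matrix is semidefinite exactly when $r_1r_3\ge r_2^2$. In this region, only the first of the three systems in \cite[Example 4.2]{LH} is needed.
\end{exmp}

\begin{exmp}[Fractional Gaussian noise]
For a Hurst index $\kappa\in(0,1)$, $\kappa\ne1/2$, we have $r_n=\frac12(|n+1|^{2\kappa}-2|n|^{2\kappa}+|n-1|^{2\kappa})$, and $S_Z$ is comparable to $|\theta|^{1-2\kappa}$. For $x\ge0$, the power $x^{2\kappa}$ is a positive multiple of $\int_0^\infty(1-e^{-x\tau})\tau^{-1-2\kappa}d\tau$ if $\kappa<1/2$, and of $\int_0^\infty(e^{-x\tau}-1+x\tau)\tau^{-1-2\kappa}d\tau$ if $\kappa>1/2$. Taking second differences gives
\[
r_n=c_\kappa\int_0^\infty e^{-(n-1)\tau}(1-e^{-\tau})^2\,\tau^{-1-2\kappa}\,d\tau,\qquad n\ge1,
\]
which has the form (\ref{moment}). Hence $C_{FB}=-\log|x|$, where $x$ is the root of least modulus in $(-1,1)$ of
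\[
Px^2=(1-x^2)\exp\int_{-\pi}^{\pi}\frac{1-x^2}{|e^{i\theta}-x|^2}\log S_Z(e^{i\theta})\,\frac{d\theta}{2\pi}.
\]
\end{exmp}

\begin{exmp}[Fractional ARIMA noise]
Let $H=(1-z)^{-\alpha}$ with $0<|\alpha|<1/2$. The covariances are
\[
r_n=\frac{\sin\pi\alpha}{\pi}\int_0^1t^{n+\alpha-1}(1-t)^{-2\alpha}dt,\qquad n\ge1.
\]
So $C_{FB}=-\log\xi$, where $\xi$ is the unique root in $(0,1)$ of
\[
P\xi^2=(1-\xi^2)\bigl(1+\xi\operatorname{sgn}\alpha\bigr)^{-2\alpha}.
\]
For $\alpha=1/4$ and $P=1$, we get $\xi\approx0.661$ and $C_{FB}\approx0.414$ nats.

More generally, let $S_Z=S_0|a/b|^2$, where $S_0$ satisfies (\ref{moment}) and $a,b$ are real polynomials of degree at most $k$ with no zeros in $\overline\D$. Put $a^\#=z^ka(1/z)$, $b^\#=z^kb(1/z)$ and $q=aa^\#bb^\#$. Then $qS_Z=(aa^\#)^2S_0$, so $\Gamma_q$ is semidefinite, and $q$ has $2k$ zeros in $\D$. Theorem~\ref{main1} gives $d(P)\le2k+1$. Thus (\ref{form}) holds for fractional ARIMA noise of every order.
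\end{exmp}

\begin{exmp}[Failure on an interval of powers]\label{interval}
Let $g$ be outer, with $|g|=1$ for $|\theta|\le1$ and $|g|=1/4$ elsewhere. For small $\theta_0>0$, let $p=1-2z\cos\theta_0+z^2$. On $\partial\D$ we have $p=zv$ with $v=2(\cos\theta-\cos\theta_0)$. For $\lambda\in[1/4,1/2]$, the zeros of $p$ and of $p+4\lambda z$ lie on $\partial\D$, so we may define
\[
F_\lambda=\tfrac12g\bigl(\sqrt p+\sqrt{p+4\lambda z}\bigr)\in\cH_\infty,\qquad F_\lambda(0)=g(0).
\]
Where $v>0$, we have $|F_\lambda|^2>\lambda$ and $F_\lambda-\lambda/\bar F_\lambda=ge^{i\theta/2}\sqrt v$. Where $-4\lambda\le v\le0$, we have $|F_\lambda|^2=\lambda|g|^2$. Where $v<-4\lambda$, we have $|\theta|>1$ and $|F_\lambda|^2<4|g|^2\le\lambda$. Hence
\[
f:=(1-\lambda/|F_\lambda|^2)_+F_\lambda=ge^{i\theta/2}\sqrt{v_+}
\]
does not depend on $\lambda$. As $\theta_0\to0$, $f$ tends to $0$ in the H\"older space $C^{1/4}$, on which $\Pi$ is bounded. So $H=g(0)+\Pi f$ is outer for small $\theta_0$, and it is nonconstant by Theorem~\ref{hardy}a). For this one noise, $F_\lambda-H$ solves (\ref{fp}) for every $\lambda\in[1/4,1/2]$, and $V_\lambda>0$ for $|\theta|>1$. These optimal pairs are distinct, so by Theorem~\ref{exist} their powers fill a nondegenerate interval in $\mathcal E$.
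\end{exmp}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{dc}}

a) We use the Denjoy--Carleman theorem in the following form \cite[Theorem 19.11]{Rudin}. Let $(M_p)$ be log-convex with $\int_1^\infty r^{-2}\log\sup_p(r^p/M_p)\,dr=\infty$. If $\|f^{(p)}\|_\infty\le KM_p$ for all $p$ and $f$ has a zero of infinite order, then $f\equiv0$.

Choose a regular divergent weight with $\hat f(n)=O(e^{-2\omega(|n|)})$, and put $M_p=\sup_{x\ge1}x^pe^{-\omega(x)}$. This sequence is log-convex. Since $\sum e^{-\omega(n)}<\infty$, we have $\|f^{(p)}\|_\infty\le KM_p$. Given $r>1$, let $s\ge0$ be the slope of a supporting line of $\omega(e^t)$ at $t=\log r$, and let $p=\lfloor s\rfloor$. For $x\ge1$,
\[
x^pe^{-\omega(x)}\le x^se^{-\omega(x)}\le r^se^{-\omega(r)}.
\]
Hence $r^p/M_p\ge e^{\omega(r)}/r$, and the integral diverges. So the zeros of $f$ have finite order. They are therefore isolated and finite in number.

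If $f(\zeta)=0$, the $n$-th Fourier coefficient of $f/(z-\zeta)$ is
\[
\sum_{j>n}\hat f(j)\zeta^{j-n-1}=-\sum_{j\le n}\hat f(j)\zeta^{j-n-1}.
\]
For either sign of $n$, this is bounded by a tail sum of $|\hat f|$.

b) The functions in question form a compact subset of $C^\infty(\partial\D)$. Suppose that the number of zeros of $g_j$ tends to infinity, and pass to a limit $g_j\to g$ in this set. Then $g$ is quasi-analytic and nonzero. By a), the circle is covered by finitely many closed arcs, on each of which some derivative $g^{(p)}$ has no zero. For large $j$ the same holds for $g_j^{(p)}$. By Rolle's theorem, $g_j$ then has at most $p$ zeros on that arc, a contradiction. \qed

\section{Proof of Lemma~\ref{bump}}

We use the classical infinite convolution of box functions; see \cite[Theorem 1.3.5]{Hormander}. We may assume that $\omega$ is unbounded. Let $t_j=\inf\{x\ge1:\omega(x)\ge j\}$ for $j\ge1$. Then
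\[
\sum_j\frac1{t_j}=\int_1^\infty\#\{j:t_j<x\}\,\frac{dx}{x^2}\le\int_1^\infty\frac{\omega(x)}{x^2}\,dx<\infty .
\]
Choose $K$ and a small $R>0$ such that the $\theta$-derivatives of $\phi$ satisfy $|\phi^{(j)}|\le Kj!R^{-j}$ for $|\theta|\le R$. Put $a_j=e/t_{j+J}$, with $J$ so large that $A=\sum_ja_j\le R/2$. Since $(a_j)$ is nonincreasing, $a_j\le A/j$.

Let $u(\theta)$ be the density of $\sum_ja_j\xi_j$, where the $\xi_j$ are independent and uniform on $[-1,1]$. It is even and supported in $[-A,A]$. Differentiating each of the first $p$ convolution factors once shows that $u$ is smooth, with $\|u^{(p)}\|_{L^1(\mathbb R)}\le M_p:=(a_1\cdots a_p)^{-1}$. Since $M_{p-j}\le M_pA^j(p-j)!/p!$, the Leibniz rule gives
\[
\|(u\phi)^{(p)}\|_{L^1(\mathbb R)}\le\sum_{j=0}^p\binom pjM_{p-j}\,Kj!R^{-j}\le KM_p\sum_{j=0}^p(A/R)^j\le2KM_p .
\]
For large $|n|$, take $p=\lfloor\omega(|n|)\rfloor-J$. Then $t_{p+J}\le|n|$, so $|n|a_j\ge e$ for $j\le p$. Integrating by parts $p$ times, we get
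\[
|\widehat{u\phi}(n)|\le KM_p|n|^{-p}\le Ke^{-p}=O(e^{-\omega(|n|)}).
\]
This proves the lemma. \qed

\end{document}
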